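\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
{\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{remarks}[definition]{Remarks}}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\wt}{\widetilde}
\renewcommand\theenumi{\alph{enumi}}
\renewcommand\labelenumi{{\rm\theenumi)}}

\begin{document}

\begin{center}
{\Large\bf The Laplacian of a singular foliation\\[3pt]
by averaging flows}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
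\end{center}

\begin{abstract}\noindent
Androulidakis and Skandalis showed, by means of a pseudodifferential
calculus, that a Laplacian of a singular foliation on a compact manifold
$M$ is a regular self-adjoint multiplier of the foliation $C^*$-algebra,
and hence a self-adjoint operator on $L^2(M)$. We prove this with flows of
vector fields, Taylor's formula and the Hahn--Banach theorem. Ellipticity
is not used, so the result holds for every sum of squares of vector fields
in the foliation. A separate short argument recovers the regularity of all
longitudinally elliptic pseudodifferential operators of positive order.
\end{abstract}

\section*{Introduction}

Let $\cF$ be a singular foliation on a compact manifold $M$, and let $A$ be
the full or reduced $C^*$-algebra attached in \cite{AS1} to an atlas of
$\cF$. Suppose that $X_1,\dots,X_N$ generate $\cF$. The main result of
\cite{AS2} (Theorem 6.4 and Corollary 6.5 there) says that the Laplacian
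$\Delta=\sum X_k^*X_k$ defines
\begin{itemize}
\item a regular, positive, self-adjoint multiplier of $A$;
\item a positive self-adjoint operator in every non-degenerate
representation of $A$, in particular on $L^2(M)$.
\end{itemize}
In \cite{AS2} this comes from the regularity of elliptic operators of
positive order, proved along the lines of Vassout \cite{Va}. That proof
needs the disintegration of representations, a composition formula for
singular kernels, parametrices, square roots, and boundedness in order zero.

\medskip
Our proof for $\Delta$ needs none of these, and no theory of partial
differential equations. It consists of three observations.
\begin{itemize}
\item The flow of $X\in\cF$ gives unitary multipliers $\tau_h$ of $A$.
\item Although $\tau_h$ may stretch a Sobolev norm by a factor $1+O(h)$,
the average $\frac12(\tau_h+\tau_{-h})$ stretches it by at most $1+O(h^2)$.
\item The mean of these averages over the $X_k$ is essentially
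$1-\frac{h^2}{2N}\Delta$. It would stretch a functional vanishing on the
range of $\lambda+\Delta$ by about $1+\frac{\lambda h^2}{2N}$, which is too
much when $\lambda$ is large.
\end{itemize}
The $X_k$ may be arbitrary elements of $\cF$. Neither they nor their
brackets have to generate it.

\medskip
The closest later work is that of Kordyukov and Androulidakis--Kordyukov
\cite{K1,AK1}. They obtain essential self-adjointness on $L^2(M)$ from
Chernoff's theorem on hyperbolic systems \cite{Ch2}. For multipliers, they
treat fields whose brackets generate a regular foliation, using the
Rothschild--Stein parametrix \cite{K2,AK2}, and remark in \cite{AK2} that
this method should extend to singular foliations.

Our ingredients have classical sources. Approximating a heat semigroup by
averages of flows is an instance of Chernoff's product formula
\cite{Ch1,MMRS}. The Sobolev estimate is a discrete form of the commutator
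estimates for degenerate elliptic operators, which go back to Ole\u{\i}nik
(see \cite{ER}). Sums of squares of group generators are treated under
nilpotency assumptions in \cite{DE}. The argument with a state in section 4
adapts that of Nelson and Stinespring for Lie groups \cite{NS}; testing
regularity on states is due to Pierrot and Kaad--Lesch \cite{Pi,KL}.

\medskip
Here is the plan.
\begin{itemize}
\item Section 1 recalls the definition of $A$ from \cite{AS1}.
\item Section 2 turns flows and vector fields into multipliers.
\item Section 3 proves the theorem on the Laplacian.
\item Section 4, which is not needed for section 3, proves the general
statement \cite[Theorem 6.1]{AS2} on elliptic operators. It uses the
classical parametrix on $\R^d$.
\end{itemize}
No result of \cite{AS2} is used. We do not reprove its composition formula
or its extension of order zero operators.

\tableofcontents

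\section{Foliations, bi-submersions and multipliers}

\subsection{The $C^*$-algebra of an atlas}\label{recall}

Throughout, $M$ is a compact manifold and $\cF$ is a \emph{foliation}, that
is, a finitely generated $C^\infty(M;\R)$-module of vector fields closed
under brackets. The flow of any $X\in\cF$ preserves $\cF$
\cite[Prop.~1.6]{AS1}.

A \emph{bi-submersion} is a manifold $U$ with submersions $t,s:U\to M$ such
that
\begin{equation}\label{bisub}
t^{-1}(\cF)=s^{-1}(\cF)=C_c^\infty(U;\ker ds)+C_c^\infty(U;\ker dt).
\end{equation}
Here $t^{-1}(\cF)$ consists of the compactly supported vector fields $Z$
for which $dt(Z)$ is a $C_c^\infty(U)$-combination of fields $X\circ t$
with $X\in\cF$. \emph{Morphisms} are smooth maps commuting with $s$ and
$t$. Exchanging $s$ and $t$ gives the inverse $U^{-1}$. The composition
$U\circ U'=\{(u,u');\ s(u)=t(u')\}$ has target $t(u)$ and source $s(u')$.

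Fix an atlas. A bi-submersion is \emph{adapted} if near each point it has a
morphism into a member of the atlas. The sources of adapted bi-submersions
cover $M$, and their inverses and compositions are adapted.

Let $\Gamma_c(U)$ be the space of smooth compactly supported half densities
on $\ker ds\oplus\ker dt$. The construction of $A$ in \cite[\S4]{AS1}
provides linear maps $\theta_U:\Gamma_c(U)\to A$, for $U$ adapted, with the
following properties.
\begin{enumerate}
\item Their images span a dense $*$-subalgebra $\cA$, and
$$\theta_U(f)^*=\theta_{U^{-1}}(\bar f),\qquad
\theta_U(f)\,\theta_{U'}(f')=\theta_{U\circ U'}(f\otimes f').$$
\item If a morphism $p:U\to U'$ is a submersion, then
$\theta_U=\theta_{U'}\circ p_!$, where $p_!$ is integration along the
fibers.
\item $\theta_U$ is continuous for uniform convergence with supports in a
fixed compact set (the $L^1$ estimate).
\end{enumerate}

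\subsection{Regular multipliers}\label{regular}

We view $A^n$ as a Hilbert module, with norm $\|\sum a_j^*a_j\|^{1/2}$.
A closed, densely defined, right $A$-linear operator on $A$ is
\emph{regular} if its adjoint is densely defined and its graph is
orthocomplemented in $A\oplus A$. A closed, densely defined, symmetric
operator $T$ for which $T+i$ and $T-i$ are onto is self-adjoint and regular
\cite[Ch.~9]{La}.

\section{Vector fields as multipliers}

\subsection{Flows}

A \emph{lift} of $X\in\cF$ to $U$ is a section $\wt X$ of $\ker ds$ with
$dt(\wt X)=X\circ t$. To find one locally, take a vector field that is
$t$-related to $X$, cut it off, and keep its first component in
(\ref{bisub}). Local lifts glue by a partition of unity. The local flow of
$\wt X$ satisfies
$$s\circ\exp(h\wt X)=s,\qquad t\circ\exp(h\wt X)=\exp(hX)\circ t.$$
It therefore preserves $\ker ds$ and $\ker dt$, and acts on our half
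densities.

Fix $X$, and let $U_h$ be $U$ with $t$ replaced by $\exp(-hX)\circ t$. This
is a bi-submersion with $\Gamma_c(U_h)=\Gamma_c(U)$. Wherever it is
defined, $\exp(-h\wt X)$ is a morphism $U_h\to U$.

\begin{proposition}\label{flow}
The formula $\tau_h\theta_U(f)=\theta_{U_h}(f)$ defines a one-parameter
group of unitary multipliers of $A$ preserving $\cA$. For $f\in\Gamma_c(U)$
and any lift $\wt X$, we have, when $h$ is small enough,
\begin{equation}\label{tau}
\tau_h\theta_U(f)=\theta_U\big(\exp(h\wt X)^*f\big).
\end{equation}
\end{proposition}

\begin{proof}
We first check that $U_h$ is adapted whenever $U$ is. Since $M$ is compact,
there is a relatively compact open subset $W$ of an adapted bi-submersion
with $t(W)=M$. For $|h|$ less than some $\varepsilon$, the flow of a lift
is defined on $W$, so $W_h$ is adapted. If $\sigma$ is a local section of
$t:W\to M$, then $u\mapsto(\sigma(t(u)),\sigma(t(u)),u)$ is a local
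morphism $U_h\to W_h\circ W^{-1}\circ U$. So $U_h$ is adapted for
$|h|<\varepsilon$, and by iteration for all $h$.

As $(U_h)^{-1}\circ U'_h=U^{-1}\circ U'$, we have
$(\tau_ha)^*(\tau_hb)=a^*b$, however $a,b\in\cA$ are written. Thus $\tau_h$
is well defined and preserves inner products. The group law is clear, and
(\ref{tau}) follows from \ref{recall}\,b).
\end{proof}

\subsection{Differential operators}

For $X\in\cF$ and $g\in C^\infty(M)$ define operators on $\cA$ by
$$L_X\theta_U(f)=\theta_U(\cL_{\wt X}f),\qquad
g\,\theta_U(f)=\theta_U((g\circ t)f),$$
where $\cL$ is the Lie derivative. By (\ref{tau}) and \ref{recall}\,c),
$L_Xa$ is the derivative of $\tau_ha$ at $h=0$. So $L_X$ is well defined,
commutes with $\tau_h$, and satisfies $(L_Xa)^*b=-a^*(L_Xb)$.

The operator $g$ is well defined because $(ga)^*b=a^*(\bar gb)$. It is
bounded: for $c>\sup|g|$ and $g'=(c^2-|g|^2)^{1/2}$, we have
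$(ga)^*ga+(g'a)^*g'a=c^2a^*a$.

Let $\cD^m$ be the span of the products $gL_{Z_1}\cdots L_{Z_j}$ with
$j\le m$ and $Z_i\in\cF$.

\begin{proposition}\label{diff}
Let $X\in\cF$ and $g\in C^\infty(M)$.
\begin{enumerate}
\item The left $C^\infty(M)$-module $\cD^m$ is finitely generated.
Moreover $\cD^mg\subset\cD^m$ and $[\cD^m,L_X]\subset\cD^m$.
\item For $D\in\cD^m$ and $a\in\cA$, the map $h\mapsto D\tau_ha$ is
differentiable in norm, with derivative $DL_X\tau_ha$.
\end{enumerate}
\end{proposition}

\begin{proof}
a) The fields $\wt X+\wt Y$, $[\wt X,\wt Y]$ and $(g\circ t)\wt X$ lift
$X+Y$, $[X,Y]$ and $gX$ (for $g$ real). So $L_X$ is additive in $X$, and
the rules for Lie derivatives of half densities give
$$[L_X,L_Y]=L_{[X,Y]},\qquad [L_X,g]=X(g),\qquad
L_{gX}=gL_X+\tfrac12X(g).$$
The two inclusions follow. So does the fact that $\cD^m$ is generated by
the words of length $\le m$ in $L_{Y_1},\dots,L_{Y_r}$, if the $Y_i$
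generate $\cF$.

b) By the group law it suffices to differentiate at $h=0$. There
$D\tau_h\theta_U(f)=\theta_U(\wt D\exp(h\wt X)^*f)$, where $\wt D$ is a
differential operator on $U$. Apply \ref{recall}\,c).
\end{proof}

\section{The Laplacian}

\subsection{Regularity and self-adjointness}

Take any $X_1,\dots,X_N\in\cF$ and real $g_1,\dots,g_N\in C^\infty(M)$.
Put $D_k=L_{X_k}+g_k$, with formal adjoint $D_k^\dagger=-L_{X_k}+g_k$, and
$$\Delta=\sum_kD_k^\dagger D_k=-\sum_kL_{X_k}^2+g_0,\qquad
g_0=\sum_k\big(g_k^2-X_k(g_k)\big).$$
When the $X_k$ generate $\cF$, these operators include the Laplacians of
\cite{AS2}. The $g_k$ account for the choice of densities made there (see
Remark \ref{same}).

\begin{theorem}\label{main}
The closure of $\Delta:\cA\to\cA$ is a regular, positive, self-adjoint
multiplier of $A$.
\end{theorem}

List generators of $\cD^3$, among them $1$, in a column $J:\cA\to\cA^n$,
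and put $\|a\|_3=\|Ja\|$. Then $\|a\|\le\|a\|_3$, and each $D\in\cD^3$
satisfies $\|Da\|\le C_D\|a\|_3$. By Proposition \ref{diff}\,a), functions
act boundedly for $\|\ \|_3$. The theorem rests on one estimate.

\begin{lemma}\label{average}
Let $X\in\cF$. There is a constant $C$ such that, for $a\in\cA$ and
$|h|\le1$,
$$\big\|\tfrac12(\tau_h+\tau_{-h})a\big\|_3\le(1+Ch^2)\,\|a\|_3.$$
\end{lemma}

\begin{proof}[Proof of \ref{average}]
Put $v(h)=\tau_{-h}J\tau_ha\in A^n$, so that $\|v(h)\|=\|\tau_ha\|_3$.
By Proposition \ref{diff}\,b),
$$v'(h)=\tau_{-h}[J,L_X]\tau_ha,\qquad
v''(h)=\tau_{-h}[[J,L_X],L_X]\tau_ha.$$
These commutators have entries in $\cD^3$. Hence $\|v'\|$ and $\|v''\|$ are
at most $c\|v\|$, with $c$ independent of $a$ and $h$. Gronwall's
inequality gives $\|v(h)\|\le e^c\|a\|_3$ for $|h|\le1$, and then Taylor's
formula gives
$$v(\pm h)=v(0)\pm hv'(0)+O(h^2\|a\|_3).$$
With $\tau^\pm=\frac12(\tau_h\pm\tau_{-h})$, we obtain
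$$J\tau^+a=\tfrac12\big(\tau_hv(h)+\tau_{-h}v(-h)\big)
=\tau^+v(0)+\tau^-hv'(0)+O(h^2\|a\|_3).$$
Since $\tau^+(\tau^+)^*+\tau^-(\tau^-)^*=1$, the row
$(\tau^+,\tau^-):A^n\oplus A^n\to A^n$ is a contraction. The sum of the two
main terms therefore has norm at most
$$\big(\|v(0)\|^2+h^2\|v'(0)\|^2\big)^{1/2}
\le(1+c^2h^2)^{1/2}\,\|a\|_3.\qedhere$$
\end{proof}

\begin{proof}[Proof of \ref{main}]
Let $\tau^k$ be the group of $X_k$, and put
$T_h=\frac1{2N}\sum_k(\tau^k_h+\tau^k_{-h})$. Choose $C>0$ such that
$\|g_0a\|_3\le C\|a\|_3$ and $\|T_ha\|_3\le(1+Ch^2)\|a\|_3$ for $|h|\le1$.
Fix $\lambda>(2N+1)C$. We claim that
\begin{equation}\label{dense}
(\lambda+\Delta)\cA\ \text{ is dense in }A.
\end{equation}

Let $\omega$ be a bounded linear functional on $A$ vanishing on this
subspace. Put $\mu=\sup\{|\omega(a)|;\ a\in\cA,\ \|a\|_3\le1\}$, which is
finite. The third derivative of $\tau^k_ha$ is $\tau_h^kL_{X_k}^3a$, so
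Taylor's formula gives, for $h>0$,
$$T_ha=a+\frac{h^2}{2N}(g_0-\Delta)a+O(h^3\|a\|_3).$$
Apply $\omega$ and use $\omega(\Delta a)=-\lambda\omega(a)$:
$$\Big(1+\frac{\lambda h^2}{2N}\Big)\omega(a)
=\omega(T_ha)-\frac{h^2}{2N}\,\omega(g_0a)+O(h^3\|a\|_3).$$
Taking the supremum over $\|a\|_3\le1$, we find
$$\Big(1+\frac{\lambda h^2}{2N}\Big)\mu
\le\Big(1+Ch^2+\frac{Ch^2}{2N}\Big)\mu+O(h^3).$$
Subtract $\mu$, divide by $h^2$ and let $h\to0$. This gives
$\lambda\mu\le(2N+1)C\mu$, so $\mu=0$ and $\omega=0$. The Hahn--Banach
theorem now gives (\ref{dense}).

The rest is standard. The operator $\Delta$ is symmetric, and
$a^*\Delta a=\sum(D_ka)^*D_ka\ge0$. Hence
$\|(\lambda+\Delta)a\|\ge\lambda\|a\|$, and by (\ref{dense})
$\lambda+\overline\Delta$ is bijective. Its inverse $R$ is symmetric and
everywhere defined, so it is a bounded self-adjoint multiplier. As the
spectrum of $R$ is real, $(\overline\Delta\pm i)R=1-(\lambda\mp i)R$ is
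invertible. Thus $\overline\Delta\pm i$ are onto, and \ref{regular} applies.
\end{proof}

\subsection{Application: self-adjointness in representations}

\begin{corollary}\label{reps}
\begin{enumerate}
\item For every non-degenerate representation $\Pi$ of $A$ on a Hilbert
space $H$, the operator $\Pi(a)\xi\mapsto\Pi(\Delta a)\xi$ is positive and
essentially self-adjoint on the span of $\Pi(\cA)H$.
\item For every smooth positive density on $M$, the operator
$\sum X_k^*X_k$ with domain $C^\infty(M)$ is positive and essentially
self-adjoint on $L^2(M)$.
\end{enumerate}
\end{corollary}

\begin{proof}
a) Since $\Delta=\sum D_k^\dagger D_k$, this operator is well defined,
symmetric and positive. By (\ref{dense}), its sum with $\lambda$ has dense
range.

b) The full algebra has a natural non-degenerate representation on the
square integrable half densities of $M$, namely
$\Pi(\theta_U(f))\xi=t_!(f\cdot s^*\xi)$ \cite[\S5]{AS1}. For smooth $\xi$,
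the half density $\Pi(a)\xi$ is smooth and $\Pi(L_Xa)\xi=\cL_X\Pi(a)\xi$.
When functions are identified with half densities, $X$ becomes
$\cL_X-\frac12\operatorname{div}X$. Take $g_k=-\frac12\operatorname{div}X_k$.
Then the range of $\lambda+\sum X_k^*X_k$ contains
$\Pi((\lambda+\Delta)\cA)\,C^\infty(M)$, whose span is dense by
(\ref{dense}).
\end{proof}

\begin{remarks}
\begin{enumerate}
\item A reader interested only in $L^2(M)$ needs no bi-submersions. The
proof of (\ref{dense}) applies as it stands to $L^2(M)$ and $C^\infty(M)$
in place of $A$ and $\cA$, with $\tau_h=\exp(hX)^*$ acting on half
densities.
\item By a partition of unity of the form $\sum\varphi_j^2=1$, the
horizontal Laplacians of \cite{AK1} are finite sums $\sum X_k^*X_k$. So
Theorem \ref{main} covers them whenever the distribution is contained in a
singular foliation.
\end{enumerate}
\end{remarks}

\section{Elliptic operators of positive order}

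\subsection{Pseudodifferential kernels}

The definitions in this subsection, and the use of bi-submersions of
minimal dimension, come from \cite{AS2}. See \cite{AMY} for more general
kernels.

Put $\cF_x=\cF/I_x\cF$, where $I_x$ is the ideal of functions vanishing at
$x$. On any bi-submersion, $dt$ induces a surjection
\begin{equation}\label{fiber}
\ker ds_u\to\cF_{t(u)},\qquad \wt X(u)\mapsto[X].
\end{equation}
Lifts span $\ker ds$. Indeed, a section $Z$ of $\ker ds$ satisfies locally
$dt(Z)=\sum f_i\,Y_i\circ t$ with $Y_i\in\cF$, and then $Z-\sum f_i\wt Y_i$
is a lift of $0$.

Let $W$ be adapted and let $V\subset W$ be a closed \emph{identity
bisection}: $s$ and $t$ agree on $V$ and identify it with an open subset of
$M$. Near a point of $V$, choose lifts of $Y_1,\dots,Y_n\in\cF$ forming a
frame of $\ker ds$. Exponentiating them from $V$ gives a chart
$(x,y)\in M\times\R^n$ in which
\begin{equation}\label{chart}
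V=\{y=0\},\qquad s(x,y)=x,\qquad t(x,y)=\exp(y\cdot Y)x.
\end{equation}
As $y$ is a coordinate on the fibers of both $s$ and $t$, our half
densities are trivialized by $|dy|$.

A \emph{kernel of order $m$} is a compactly supported generalized half
density $k$ on $W$, smooth off $V$, which in these charts equals
$(2\pi)^{-n}\int e^{iy\cdot\xi}p(x,\xi)\,d\xi$ up to a smooth term. Here
$p$ is a classical symbol of order $m$, with principal part $p_m$. The
\emph{longitudinal symbol} of $k$ is
$$\sigma(x,\xi)=p_m\big(x,\xi([Y_1]),\dots,\xi([Y_n])\big),\qquad
\xi\in\cF_x^*\setminus\{0\},$$
extended by $0$ for $x\notin s(V)$. The inverse $W^{-1}$ has the chart
$(\exp(y\cdot Y)x,-y)$, which shows that the kernel $\bar k$ on $W^{-1}$
has symbol $\bar\sigma$.

Write $k_\nu\to k$ if the supports stay in a compact set, the convergence
is $C^\infty$ off $V$, and the local symbols converge in some symbol space
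$S^{m'}$. Truncating the symbols shows that every kernel is a limit of
smooth ones.

We use the following Euclidean facts, with smooth parameters
\cite[\S\S18.1--18.2]{Ho}.
\begin{itemize}
\item[(i)] Classical conormal distributions, such as our kernels, are
invariant under changes of coordinates. Integrating out some of the normal
variables restricts the symbol to the zero set of the dual variables.
\item[(ii)] A smooth family of classical pseudodifferential operators along
the fibers of $s$ maps kernels to kernels, continuously (supports being
kept compact).
\item[(iii)] Suppose that a square matrix $\wt T$ of such families is
elliptic at a point $(x_0,0)\in V$, and let $\delta$ be the Dirac kernel of
$V$. Then, for $\varphi\in C^\infty(M)$ supported near $x_0$, there is a
matrix $q$ of kernels, supported near $(x_0,0)$, such that
$\wt Tq-\varphi\delta$ is smooth. One obtains $q$ by applying a parametrix
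to $\varphi\delta$ and cutting off.
\end{itemize}

\begin{proposition}\label{local}
Let $k$ be a kernel of order $m$ on $W$.
\begin{enumerate}
\item For $a\in\cA$ and smooth $k_\nu\to k$, the sequence
$\theta_W(k_\nu)a$ converges to an element $\theta_W(k)a$ of $\cA$, which
depends continuously on $k$. The operator $\theta_W(k)$ is right
$\cA$-linear, with formal adjoint $\theta_{W^{-1}}(\bar k)$.
\item Every point $u$ of an adapted bi-submersion $U$ has a neighborhood
$U_0$ such that, for some $S\in\cA$ and
$\wt P:\Gamma_c(U_0)\to\Gamma_c(U)$,
\begin{equation}\label{form}
\theta_W(k)\,\theta_U(f)=\theta_U(\wt Pf)+S\,\theta_U(f),
\qquad f\in\Gamma_c(U_0).
\end{equation}
\item If {\rm(\ref{fiber})} is bijective at $u$, then $\wt P$ can be taken
to be a smooth family of classical pseudodifferential operators of order
$m$ along the fibers of $s$, with principal symbol $\sigma(t(u),\cdot)$ at
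$u$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $x_0=t(u)$. Let $\chi$ be a cutoff with small support in a chart
(\ref{chart}), equal to $1$ near $(x_0,0)$; if $x_0\notin s(V)$, take
$\chi=0$. Choose $\psi\in C^\infty(M)$, equal to $1$ near $x_0$, so that
the support of $(\psi\circ s)(1-\chi)$ misses $V\cap\operatorname{supp}k$.
Choose $U_0$ small, with $\psi\circ t=1$ on it. Put $k_y(x)=(\chi k)(x,y)$
and
\begin{equation}\label{tilde}
S=\theta_W\big((\psi\circ s)(1-\chi)k\big),\qquad
\wt Pf=\int\exp(y\cdot\wt Y)_*\big((k_y\circ t)f\big)\,dy,
\end{equation}
where the $\wt Y_i$ are lifts to $U$.

Over the chart, $W\circ U_0$ is parametrized by pairs $(y,z)$ with
$z\in U_0$. The map $(y,z)\mapsto\exp(y\cdot\wt Y)z$ is a morphism to $U$
and a submersion, and $\wt Pf$ is the integral of $\chi k\otimes f$ along
its fibers. So (\ref{form}) holds for smooth $k$, by \ref{recall}\,a)
and b).

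A general kernel is a smooth function of $x$ with values in distributions
in $y$. So (\ref{tilde}) still defines $S\in\cA$ and $\wt Pf\in\Gamma_c(U)$.
Both depend continuously on $k$, for supports in a fixed compact set.
Passing to the limit, and using a partition of unity on $U$, we obtain a)
and b).

Under the hypothesis of c), the $\wt Y_i$ span $\ker ds$ near $u$. Hence,
for $\chi$ and $U_0$ small enough, $(y,z)\mapsto(\exp(y\cdot\wt Y)z,z)$ is
a submersion into $U\times_{s,s}U$. It maps $\{y=0\}$ diffeomorphically
onto an open part of the diagonal. The Schwartz kernel of $\wt P$ is
obtained by integrating $\chi k$ along its fibers. By (i), $\wt P$ is
pseudodifferential, with principal symbol
$\eta\mapsto p_m(x_0,\eta(\wt Y_1),\dots,\eta(\wt Y_n))$ at $u$. This is
$\sigma(x_0,\cdot)$ under the identification (\ref{fiber}).
\end{proof}

In particular, for $S\in\cA$ the product $S\theta_W(k)$ is the element
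$(\theta_{W^{-1}}(\bar k)S^*)^*$ of $\cA$.

\begin{remark}\label{same}
The multiplier of $k$ is defined in \cite[\S3.3]{AS2} by the same fiber
integrals, so it is $\theta_W(k)$. By (\ref{tilde}), the kernel
$\varphi(x)\delta(y)$ acts as $\varphi$, and
$\varphi(x)\partial_{y_i}\delta(y)$ acts as $L_{Y_i}\varphi$. Thus the real
first order kernels that \cite{AS2} attaches to vector fields act as
operators $L_X+g$ with $g$ real.
\end{remark}

\subsection{Regularity}

A \emph{pseudodifferential operator of order $m$} is a finite sum
$P=\sum\theta_{W_j}(k_j)$ with kernels of order $m$. Denote its formal
adjoint by $P^\dagger$. It is \emph{longitudinally elliptic} if the sum
$\sigma$ of the symbols of the $k_j$ vanishes nowhere.

\begin{theorem}\label{elliptic}
If $P$ is longitudinally elliptic of order $m>0$, then its closure is a
regular multiplier of $A$, whose adjoint is the closure of $P^\dagger$.
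\end{theorem}

Let
$T=\left(\begin{smallmatrix}1&-P^\dagger\\P&1\end{smallmatrix}\right)$
act on the left on $\cB=M_2(\cA)$. All we need from ellipticity is the
following.

\begin{lemma}\label{range}
There is $R\in\cB$ such that $b-Rb\in T\cB$ for all $b\in\cB$.
\end{lemma}

\begin{proof}[Proof of \ref{range}]
Let $x_0\in M$, and choose elements of $\cF$ whose classes form a basis of
$\cF_{x_0}$. With these fields, (\ref{chart}) makes a neighborhood $U$ of
$u=(x_0,0)$ into a bi-submersion, adapted to every atlas
\cite[Prop.~2.10 and \S3]{AS1}. The map (\ref{fiber}) is bijective at $u$,
by dimension.

Proposition \ref{local} gives
$T\theta_U(f)=\theta_U(\wt Tf)+S\theta_U(f)$ for matrices $f$ over
$\Gamma_c(U_0)$, with $S\in\cB$. As $m>0$, the principal symbol of $\wt T$
at $u$ is
$\left(\begin{smallmatrix}0&-\bar\sigma\\\sigma&0\end{smallmatrix}\right)$,
which is invertible. For $\varphi$ supported near $x_0$, (iii) gives $q$
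supported in $U_0$ with $\wt Tq=\varphi\delta-r$ and $r$ smooth. (If
$\cF_{x_0}=0$, then $\delta$ is smooth and we take $q=0$.)

Apply the formula for $T$ to smooth $q_\nu\to q$, and multiply by $b\in\cB$
on the right. We may pass to the limit by (ii), Proposition
\ref{local}\,a) and the closability of $T$. The result is
$$T\theta_U(q)b=\varphi b-R_\varphi b,\qquad
R_\varphi=\theta_U(r)-S\theta_U(q)\in\cB.$$
Now sum over a finite partition of unity of $M$.
\end{proof}

\begin{proof}[Proof of \ref{elliptic}]
The closure of $T\cB$ is a right ideal of $M_2(A)$. If it is proper, some
state $\omega$ vanishes on it \cite[2.9.5]{Di}. By Lemma \ref{range},
$\omega(b)=\omega(Rb)$ for all $b\in\cB$. Taking $b=T(R^*)$ gives
$\omega(R\,T(R^*))=0$. Since $T-1$ is skew-symmetric, the self-adjoint part
of $R\,T(R^*)$ is $RR^*$. Hence $\omega(RR^*)=0$. By the Cauchy--Schwarz
inequality, $\omega(b)=\omega(Rb)=0$ for all $b\in\cB$, a contradiction.

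So $T\cB$ is dense. Looking at first columns, the elements
$$(a,Pa)+(-P^\dagger b,b),\qquad a,b\in\cA,$$
are dense in $A\oplus A$. The two summands range over orthogonal subspaces.
Therefore $A\oplus A$ is the orthogonal sum of the graph of $\overline P$
and of $\{(-\overline{P^\dagger}b,b);\ b\in\operatorname{dom}
\overline{P^\dagger}\}$. This proves both assertions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK1} I. Androulidakis and Yu. A. Kordyukov, Riemannian metrics and
Laplacians for generalised smooth distributions, arXiv:1807.06815.

\bibitem{AK2} I. Androulidakis and Yu. A. Kordyukov, Laplacians on
generalized smooth distributions as $C^*$-algebra multipliers,
arXiv:1902.03139.

\bibitem{AMY} I. Androulidakis, O. Mohsen and R. Yuncken, The convolution
algebra of Schwartz kernels along a singular foliation, arXiv:1910.02623.

\bibitem{AS1} I. Androulidakis and G. Skandalis, The holonomy groupoid of a
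singular foliation, \emph{J. Reine Angew. Math.} 626 (2009), 1--37.

\bibitem{AS2} I. Androulidakis and G. Skandalis, Pseudodifferential
calculus on a singular foliation, arXiv:0909.1342.

\bibitem{Ch1} P. R. Chernoff, Note on product formulas for operator
semigroups, \emph{J. Funct. Anal.} 2 (1968), 238--242.

\bibitem{Ch2} P. R. Chernoff, Essential self-adjointness of powers of
generators of hyperbolic equations, \emph{J. Funct. Anal.} 12 (1973),
401--414.

\bibitem{DE} D. Di Giorgio and A. F. M. ter Elst, On multi-commutators and
sums of squares of generators of one parameter groups, \emph{J. Operator
Theory} 56 (2006), 89--110.

\bibitem{Di} J. Dixmier, \emph{$C^*$-algebras}, North-Holland, 1977.

\bibitem{ER} A. F. M. ter Elst and D. W. Robinson, Uniform subellipticity,
arXiv:math/0612680.

\bibitem{Ho} L. H\"ormander, \emph{The analysis of linear partial
differential operators III}, Springer, 1985.

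\bibitem{KL} J. Kaad and M. Lesch, A local global principle for regular
operators in Hilbert $C^*$-modules, \emph{J. Funct. Anal.} 262 (2012),
4540--4569.

\bibitem{K1} Yu. A. Kordyukov, Laplacians on smooth distributions,
arXiv:1606.02187.

\bibitem{K2} Yu. A. Kordyukov, Laplacians on smooth distributions as
$C^*$-algebra multipliers, arXiv:1710.10119.

\bibitem{La} E. C. Lance, \emph{Hilbert $C^*$-modules}, London Math. Soc.
Lecture Note Series 210, Cambridge University Press, 1995.

\bibitem{MMRS} S. Mazzucchi, V. Moretti, I. Remizov and O. Smolyanov,
Chernoff approximations of Feller semigroups in Riemannian manifolds,
arXiv:2002.06606.

\bibitem{NS} E. Nelson and W. F. Stinespring, Representation of elliptic
operators in an enveloping algebra, \emph{Amer. J. Math.} 81 (1959),
547--560.

\bibitem{Pi} F. Pierrot, Op\'erateurs r\'eguliers dans les $C^*$-modules et
structure des $C^*$-alg\`ebres de groupes de Lie semisimples complexes
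simplement connexes, \emph{J. Lie Theory} 16 (2006), 651--689.

\bibitem{Va} S. Vassout, Unbounded pseudodifferential calculus on Lie
groupoids, \emph{J. Funct. Anal.} 236 (2006), 161--200.

\end{thebibliography}

\end{document}
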